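\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\M}{\mathbb{M}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ter}{\operatorname{int}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension in t-minimal theories via weak exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson showed that definable sets in a t-minimal theory have a well-behaved dimension, although algebraic closure need not satisfy exchange. We give a short proof of his theorem. The new ingredient is a statement in one variable: an element which is interalgebraic with a non-empty tuple is interalgebraic with one of its coordinates. Invariance of dimension then follows by Steinitz replacement.

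For visceral theories, we also give a short proof of cell decomposition and an elementary example of a space-filling function.
\end{abstract}

\section{Introduction}
Consider a complete theory $T$ whose models carry a definable Hausdorff topology. Following Mathews \cite{mathews}, call $T$ \emph{t-minimal} if
\begin{quote}
the infinite definable subsets of $M^1$ are exactly the definable subsets with non-empty interior.
\end{quote}
Following Dolich and Goodrick \cite{DG}, call $T$ \emph{visceral} if, in addition, the topology arises from a definable uniformity.

Johnson \cite{J} constructed a dimension theory for all t-minimal theories, and it has since been used to study definable groups and fields \cite{CH,J2}. The central difficulty is that $\acl$ need not be a pregeometry, so it is unclear why two interalgebraic independent tuples should have equal length. In \cite[\S2.3]{J} this is proved by a simultaneous induction on three statements, with a pigeonhole argument on coordinate hyperplanes and nested open sets. That argument in turn depends on the theory of broad and narrow sets in all dimensions.

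We prove the same fact in two paragraphs, using only the topology of $M^1$ (Lemmas~\ref{weak} and~\ref{replace}). The rest of the construction also becomes shorter:
\begin{enumerate}
\item A count of points in a finite grid replaces the Ramsey-type theorem that narrow sets form an ideal.
\item Definability of dimension is proved directly, with no weak cell decomposition.
\end{enumerate}

\subsection{Statement of results}
Fix a monster model $\M$ of $T$.

\begin{definition}
A \emph{space-filling function} is a definable map from a subset of $\M^n$ onto a subset of $\M^m$ with non-empty interior, where $n<m$. We write \emph{NSFF} for the absence of such maps. For definable $X \subseteq \M^n$, the \emph{naive topological dimension} $d_t(X)$ is the largest $k$ for which some coordinate projection of $X$ to $\M^k$ has non-empty interior, with $d_t(\varnothing)=-\infty$.
\end{definition}

Our main goal is the following theorem, proved in Sections~\ref{sec:tmin} and~\ref{sec:naive}.

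\begin{theorem}[{= \cite[Theorem 1.7]{J}}]\label{main}
If $T$ is t-minimal, there is a function $\dim$ from definable sets to $\mathbb N\cup\{-\infty\}$ with the following properties.
\begin{enumerate}
\item The empty set, and no other set, has dimension $-\infty$.
\item The sets of dimension $\le 0$ are the finite sets.
\item A set $X\subseteq\M^n$ has dimension at most $n$, and has dimension $n$ exactly when $\ter(X)\neq\varnothing$.
\item $\dim(X\times Y)=\dim X+\dim Y$.
\item $\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item Definable bijections preserve dimension.
\item If $X$ injects definably into $Y$, then $\dim X\le\dim Y$.
\item Definable surjections with finite fibers preserve dimension.
\item For each formula $\phi(\bar x,\bar y)$ and each $k$, the set of $\bar b$ with $\dim\phi(\M,\bar b)=k$ is definable.
\item If all fibers of a definable map $X\to Y$ have dimension at most $k$, then $\dim X\le k+\dim Y$.
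\item When $\acl$ satisfies exchange, $\dim$ is acl-rank.
\item When $T$ is dp-minimal, $\dim$ is dp-rank.
\item When $T$ is visceral with NSFF, $\dim=d_t$.
\end{enumerate}
\end{theorem}

We also reprove the other two principal results of \cite{J}. Neither is needed for Theorem~\ref{main}.

\begin{definition}[\cite{SW,J}]
A \emph{correspondence} $f:X\rightrightarrows Y$ assigns to each point of $X$ a subset of $Y$ of some fixed finite size $r\ge1$. It is \emph{continuous at} $p$, where $f(p)=\{q_1,\dots,q_r\}$, if for all neighborhoods $W_j$ of $q_j$ and all $x\in X$ near $p$, we can list $f(x)$ as $y_1,\dots,y_r$ with $y_j\in W_j$. A \emph{$k$-cell} is, up to permuting coordinates, the graph of a continuous definable correspondence $U\rightrightarrows\M^{n-k}$ with $U\subseteq\M^k$ open and non-empty.
\end{definition}

\begin{theorem}[{= \cite[Theorem 1.14]{J}}]\label{cells}
Let $T$ be visceral and $X\subseteq\M^n$ be definable. Then $X$ has a finite partition into cells. Given a definable function or correspondence $f$ on $X$, the partition can be chosen so that the restriction of $f$ to each cell is continuous.
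\end{theorem}

\begin{theorem}[{= \cite[Theorem 1.6]{J}}]\label{example}
Some visceral theory has a space-filling function. The theory can be taken to have definable finite choice: definable surjections with finite fibers have definable sections.
\end{theorem}

We do not revisit the results of \cite{J} on frontiers and dense definable sets.

\subsection{Notation and conventions}
We add constants for any parameters used to define the basis of the topology or uniformity. This does not affect the theorems. Parameter sets $C,C'$ are small subsets of $\M$, and barred letters are finite tuples. The space $\M^0$ is a single point.

Two tuples are \emph{interalgebraic} over $C$ if $\acl(C\bar a)=\acl(C\bar b)$. A tuple is \emph{independent} over $C$ if none of its coordinates is algebraic over $C$ and the remaining coordinates. The \emph{locus} of $\bar a$ over $C$ is the set of realizations of $\tp(\bar a/C)$. A \emph{grid} in $\M^n$ is a product of $n$ countably infinite subsets of $\M$. Every set with non-empty interior contains a grid.

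\subsection{Outline}
Section~\ref{sec:tmin} proves parts (1)--(12) of Theorem~\ref{main}. Section~\ref{sec:visc} proves part (13), and then Theorem~\ref{cells}. Section~\ref{sec:ex} gives the example.

\subsection{A comment on earlier work}
All three theorems are Johnson's, and our dimension is the same function as his. No result of \cite{J} is assumed, but several of its ideas are used. These are the grids, the saturation step in Proposition~\ref{open}, the passage from tuples to definable sets, the comparison with dp-rank, and the proof of Proposition~\ref{nsff}. Measuring a tuple by a shortest spanning subtuple goes back to Simon and Walsberg \cite{SW}.

Weak exchange for abstract closure operators, and its connection with the sizes of minimal generating sets, are to my knowledge due to Jones \cite{jones}. The contribution here is that t-minimality implies this property.

Our route to generic continuity is through independent neighborhoods, as in Halevi--Hasson--Peterzil \cite{HHP} and Castle--Hasson \cite{CH}. Johnson proves the independent neighborhood property for visceral theories in an appendix to \cite{CH}. Lemmas~\ref{small} and~\ref{center} are a form of it.

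\section{Dimension in t-minimal theories}\label{sec:tmin}
In this section $T$ is t-minimal.

\subsection{Weak exchange}
\begin{fact}\label{basic}
\leavevmode
\begin{enumerate}
\item An intersection of a small family of neighborhoods of a point of $\M^n$ is again a neighborhood.
\item No non-empty open subset of $\M$ is small.
\item If $b\in\M\setminus\acl(C)$, then $b'\equiv_C b$ for all $b'$ near $b$.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (1) and (2) hold by saturation, since the basis is a definable family and its non-empty members are infinite. For (3), let $D\ni b$ be $C$-definable. The set $D\setminus\ter(D)$ has empty interior, so it is finite and lies in $\acl(C)$. Thus $D$ is a neighborhood of $b$. Now apply (1).
\end{proof}

\begin{lemma}[Weak exchange]\label{weak}
Suppose $b\in\M$ is interalgebraic over $C$ with $(a_1,\dots,a_n)$, where $n\ge1$. Then $b\in\acl(Ca_i)$ for some $i$.
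\end{lemma}
\begin{proof}
Let $F$ be the finite set of all conjugates of $a_1,\dots,a_n$ over $Cb$. Write $F=\phi(\M,b)$ with $\phi$ a formula over $C$. If the lemma fails, then $b\notin\acl(Cc)$ for every $c\in F$. By Fact~\ref{basic}, there is $b'\notin\acl(CF)$ such that
\[ b'\equiv_{Cc}b\quad\text{for each }c\in F. \]
In particular $F\subseteq\phi(\M,b')$. Take $\sigma\in\Aut(\M/C)$ with $\sigma(b)=b'$. Then $F\subseteq\phi(\M,b')=\sigma(F)$, so $\sigma(F)=F$ by finiteness. Applying $\sigma$ to $b\in\acl(CF)$ gives $b'\in\acl(CF)$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis cannot be weakened to $b\in\acl(Ca_1\dots a_n)$: consider $b=a_1+a_2$ in a real closed field.
\end{remark}

\begin{lemma}[Replacement]\label{replace}
If $\bar a$ is interalgebraic over $C$ with $(b_1,\dots,b_m)$, then it is interalgebraic over $C$ with a subtuple of $\bar a$ of length at most $m$.
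\end{lemma}
\begin{proof}
We may assume $\bar a$ is non-empty. Over $Cb_2\dots b_m$, the element $b_1$ is interalgebraic with $\bar a$. Lemma~\ref{weak} gives $i$ with $b_1\in\acl(Ca_ib_2\dots b_m)$. Hence $(a_i,b_2,\dots,b_m)$ is still interalgebraic with $\bar a$ over $C$. Replace $b_2,\dots,b_m$ one at a time in the same way, and discard repetitions.
\end{proof}

\subsection{Dimension of tuples}
\begin{definition}
Let $\dim(\bar a/C)$ be the least length of a tuple interalgebraic with $\bar a$ over $C$. A \emph{basis} of $\bar a$ over $C$ is a subtuple of $\bar a$ which has this length and is interalgebraic with $\bar a$ over $C$.
\end{definition}

\begin{proposition}\label{tuples}
\leavevmode
\begin{enumerate}
\item Tuples interalgebraic over $C$ have the same dimension over $C$.
\item If $C\subseteq C'$, then $\dim(\bar a/C')\le\dim(\bar a/C)$.
\item Every tuple has a basis over $C$, and every basis is independent over $C$.
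\item If $\bar a\in\M^n$, then $\dim(\bar a/C)\le n$. Equality holds iff $\bar a$ is independent over $C$.
\item $\dim(\bar a\bar b/C)\le\dim(\bar a/C\bar b)+\dim(\bar b/C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (1) and (2) are immediate from the definition. Bases exist by Lemma~\ref{replace}, and they are independent because a dependent tuple can be shortened. This is (3). For (4), if the dimension is $n$, then $\bar a$ is its own basis and is independent. Otherwise a basis is a proper subtuple, and $\bar a$ is dependent. For (5), concatenate a basis of $\bar a$ over $C\bar b$ with a basis of $\bar b$ over $C$. The result is interalgebraic with $\bar a\bar b$ over $C$.
\end{proof}

\subsection{Top dimension}
\begin{lemma}\label{grid}
If a type-definable set $X\subseteq\M^n$ contains a grid, then for every $C$ it contains a tuple independent over $C$.
\end{lemma}
\begin{proof}
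Suppose not, so $n\ge1$. Each point of $X$ lies in a $C$-definable set which, for some $i$ and $k$, meets every line parallel to the $i$th axis in at most $k$ points. By compactness, finitely many such sets cover $X$, say $r$ of them, with a common bound $k$. But $X$ contains a product of $n$ sets of size $N=rk+1$, and the $r$ sets cover at most $rkN^{n-1}<N^n$ of its points.
\end{proof}

\begin{proposition}\label{open}
If a tuple is independent over $C$, then every $C$-definable set containing it is a neighborhood of it. Consequently its locus over $C$ is a neighborhood of it.
\end{proposition}
\begin{proof}
The second statement follows from the first by Fact~\ref{basic}(1). We prove the first by induction on the length, the case of length $0$ being trivial.

Let $(\bar a,b)\in\M^n\times\M$ be independent over $C$. It suffices to show that every $C$-definable $D\ni(\bar a,b)$ has non-empty interior, since then $(\bar a,b)$ cannot lie in $D\setminus\ter(D)$. Put $D_{\bar x}=\{y:(\bar x,y)\in D\}$. As $b\notin\acl(C\bar a)$, Fact~\ref{basic}(3) shows that $\bar a$ belongs to the $Cb$-definable set
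\[ \{\bar x: b\in\ter(D_{\bar x})\}. \]
Since $\bar a$ is independent over $Cb$, this set has non-empty interior by induction, and so contains a grid $G$. By Fact~\ref{basic}(1), there is a basic open $U\ni b$ with $G\times U\subseteq D$. The definable set $Z=\{\bar x:U\subseteq D_{\bar x}\}$ contains $G$, so by Lemma~\ref{grid} it contains a tuple independent over parameters defining $Z$. By induction again, $Z$ has non-empty interior. Hence so does $D\supseteq Z\times U$.
\end{proof}

Lemma~\ref{grid} and Proposition~\ref{open} have two consequences.

\begin{corollary}\label{three}
For a $C$-definable $D\subseteq\M^n$, these conditions are equivalent: $D$ has non-empty interior; $D$ contains a grid; $D$ contains a tuple independent over $C$. \qed
\end{corollary}

\begin{corollary}\label{extend}
Given $\bar a$, $\bar b$ and $C\subseteq C'$, there are $\bar a'\equiv_C\bar a$ and $\bar b'\equiv_C\bar b$ with
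\[ \dim(\bar a'\bar b'/C')=\dim(\bar a/C)+\dim(\bar b/C). \]
\end{corollary}
\begin{proof}
Take bases $\bar c$ of $\bar a$ and $\bar d$ of $\bar b$ over $C$. The product of their loci over $C$ has non-empty interior, so it contains a tuple $\bar c'\bar d'$ independent over $C'$. Choose $\bar a',\bar b'$ with $\bar a'\bar c'\equiv_C\bar a\bar c$ and $\bar b'\bar d'\equiv_C\bar b\bar d$. Then $\bar a'\bar b'$ is interalgebraic with $\bar c'\bar d'$ over $C'$, and Proposition~\ref{tuples}(1,4) applies.
\end{proof}

\subsection{Dimension of definable sets}
\begin{definition}
For $C$-definable $X$, put $\dim X=\max\{\dim(\bar a/C):\bar a\in X\}$, where $\max\varnothing=-\infty$.
\end{definition}
Enlarging $C$ cannot raise this maximum, by Proposition~\ref{tuples}(2). It cannot lower it, by Corollary~\ref{extend} with $\bar b$ empty. Any two parameter sets have a common enlargement, so $\dim X$ depends only on $X$.

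\begin{proof}[Proof of Theorem~\ref{main}(1)--(10)]
Let $C$ define all the sets, maps and formulas involved.

Parts (1) and (5) are immediate. Part (2) holds because $X$ is finite iff all its points are algebraic over $C$. Part (3) is Proposition~\ref{tuples}(4) with Corollary~\ref{three}. In (4), the inequality $\le$ comes from Proposition~\ref{tuples}(2,5), and $\ge$ comes from Corollary~\ref{extend} with $C'=C$.

If $f$ has finite fibers, then $\bar a$ and $f(\bar a)$ are interalgebraic over $C$. This gives (8), and hence (6). Part (7) follows from (5) and (6).

For (10), let $f:X\to Y$ be the map, $\bar a\in X$ and $\bar b=f(\bar a)$. The fiber over $\bar b$ is $C\bar b$-definable, so
\[ \dim(\bar a/C)=\dim(\bar a\bar b/C)\le\dim(\bar a/C\bar b)+\dim(\bar b/C)\le k+\dim Y. \]

For (9), it suffices to show that $Y_k=\{\bar b:\dim\phi(\M,\bar b)\ge k\}$ is definable for each $k\ge0$. By Proposition~\ref{tuples}(3), the condition $\dim(\bar a/C\bar b)\ge k$ says that $\bar a$ is not algebraic over $C\bar b$ together with fewer than $k$ of its coordinates. This is a partial type over $C$ in $(\bar a,\bar b)$. So $Y_k$ is a projection of a type-definable set, and is type-definable.

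Next let $\bar b\in Y_k$. Choose $\bar a\in\phi(\M,\bar b)$ with a basis $\pi(\bar a)$ over $C\bar b$ of length $\ell\ge k$, where $\pi$ is a coordinate projection. Choose $\psi(\bar x,\bar y)\in\tp(\bar a\bar b/C)$ which implies $\phi$ and imposes a finite bound on the fibers of $\pi$ on every $\psi(\M,\bar b')$. The $C$-definable set
\[ \{\bar b':\pi(\psi(\M,\bar b'))\text{ has non-empty interior in }\M^\ell\} \]
contains $\bar b$ by Corollary~\ref{three}. It lies in $Y_k$ by (3), (7) and (8). Thus $Y_k$ is also a union of $C$-definable sets, and it is definable by compactness.
\end{proof}

\subsection{Comparison with acl-rank and dp-rank}
We use the standard properties of dp-rank in a dp-minimal theory; see \cite[Chapter 4]{simon}. The dp-rank of a $C$-definable set is the maximum of $\dpr(\bar a/C)$ over its points. Tuples interalgebraic over $C$ have equal dp-rank over $C$. A type with an ict-pattern of depth $n$ has dp-rank at least $n$. Finally, an $n$-tuple has dp-rank at most $n$, by subadditivity \cite{KOU}.

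\begin{proof}[Proof of Theorem~\ref{main}(11) and (12)]
It suffices to compare the ranks of a tuple $\bar a$ over $C$. Let $\bar b$ be a basis of $\bar a$ over $C$, of length $n=\dim(\bar a/C)$. Under exchange, $\bar b$ is a basis of $\bar a$ in the pregeometry $\acl(C-)$, so the acl-rank is $n$.

If $T$ is dp-minimal, then $\dpr(\bar a/C)=\dpr(\bar b/C)\le n$. By Proposition~\ref{open}, the locus of $\bar b$ contains a grid $S_1\times\dots\times S_n$. The formulas $x_i=s$, for $s\in S_i$, form an ict-pattern of depth $n$ in $\tp(\bar b/C)$. So equality holds.
\end{proof}

\section{Visceral theories}\label{sec:visc}
In this section $T$ is visceral. Recall that a uniformity is a filter of reflexive relations on $\M$, called \emph{entourages}. It is closed under inversion, and every entourage contains $E\circ E$ for some entourage $E$. The sets $E[a]=\{b:a\mathrel{E}b\}$ form a neighborhood basis at $a$.

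Fix a definable family $\{E_{\bar t}\}$ of \emph{basic} entourages generating the filter. Replacing $E$ by $E\cap E^{-1}$, we take them to be symmetric. By saturation, the intersection of any small family of entourages contains a basic one. Entourages are applied to tuples coordinatewise.

\subsection{Naive topological dimension}\label{sec:naive}
\begin{proposition}[Assuming NSFF]\label{nsff}
If $\bar b\in\M^m$ is independent over $C$ and algebraic over $C\bar a$, where $\bar a\in\M^n$, then $m\le n$.
\end{proposition}
\begin{proof}
Take a $C$-definable $R\subseteq\M^n\times\M^m$ containing $(\bar a,\bar b)$, with every fiber $R(\bar x)$ finite. Write $R(A)=\bigcup_{\bar x\in A}R(\bar x)$. By Corollary~\ref{three}, $R(\M^n)$ contains a grid $G$, and $G$ is covered by countably many fibers.

Say that $E$ \emph{separates} a set if no two distinct points of the set are $E$-related. The topology is Hausdorff, so one basic entourage $E$ separates each of these countably many finite fibers. Let
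\[ A=\{\bar x: E\text{ separates }R(\bar x)\}. \]
The definable set $R(A)$ contains $G$, so it has non-empty interior. Choose a non-empty definable open $B\subseteq R(A)$ so small that any two of its points are $E$-related. Then $R\cap(A\times B)$ is the graph of a function from a subset of $\M^n$ onto $B$. NSFF gives $m\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(13)]
Let $X$ be non-empty and $C$-definable. A point of $X$ of maximal dimension has a basis of length $\dim X$. The corresponding projection of $X$ has non-empty interior by Corollary~\ref{three}, so $\dim X\le d_t(X)$.

Conversely, suppose a coordinate projection $\pi(X)\subseteq\M^m$ has non-empty interior. Choose $\bar c\in X$ with $\pi(\bar c)$ independent over $C$, and let $\bar a$ be a basis of $\bar c$ over $C$. Then $\pi(\bar c)$ is algebraic over $C\bar a$, so $m\le|\bar a|\le\dim X$ by Proposition~\ref{nsff}.
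\end{proof}

Theorem~\ref{main} is now proved. From here on, NSFF is not assumed.

\subsection{Generic continuity}
\begin{lemma}\label{small}
Let $\bar a$ be independent over $C$. Every basic entourage $E_{\bar s}$ contains a basic entourage $E_{\bar t}$ such that $\bar a$ is independent over $C\bar t$.
\end{lemma}
\begin{proof}
Take a grid $G$ in the locus of $\bar a$ over $C$. For $\bar g\in G$, choose $\bar s_{\bar g}$ with $\bar g\bar s_{\bar g}\equiv_C\bar a\bar s$. Take a basic $E_{\bar u}$ contained in all the $E_{\bar s_{\bar g}}$. The type-definable set
\[ \{\bar x:\exists\bar y\ (\bar x\bar y\equiv_C\bar a\bar s\text{ and }E_{\bar u}\subseteq E_{\bar y})\} \]
contains $G$. So it contains some $\bar x$ independent over $C\bar u$, with witness $\bar y$. Take $\sigma\in\Aut(\M/C)$ sending $\bar x\bar y$ to $\bar a\bar s$, and put $\bar t=\sigma(\bar u)$.
\end{proof}

\begin{lemma}\label{center}
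Let $\bar a\in\M^n$ be independent over $C$, let $c\in\acl(C\bar a)$, and let $E$ be a $C$-definable basic entourage. Then $\bar a$ is independent over $Cd$ for some $d\in E[c]$.
\end{lemma}
\begin{proof}
If $d=c$ does not work, we may assume $a_1\in\acl(Cca_2\dots a_n)$. Then $\bar b=(c,a_2,\dots,a_n)$ is interalgebraic with $\bar a$ over $C$. By Proposition~\ref{tuples}(1,4), over any set containing $C$, the tuple $\bar b$ is independent iff $\bar a$ is.

In particular, the locus of $\bar b$ over $C$ is a neighborhood of $\bar b$. So is its intersection with $E[c]\times\M^{n-1}$, which therefore contains some $\bar b'$ independent over $Cc$. Take $\sigma\in\Aut(\M/C)$ with $\sigma(\bar b')=\bar b$, and put $d=\sigma(c)$. Then $\bar b$, and hence $\bar a$, is independent over $Cd$. Applying $\sigma$ to $b_1'\mathrel{E}c$ gives $c\mathrel{E}d$.
\end{proof}

\begin{proposition}\label{cont}
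A $C$-definable correspondence $f$ is continuous at every point $\bar a$ of its domain which is independent over $C$.
\end{proposition}
\begin{proof}
Write $f(\bar a)=\{\bar c_1,\dots,\bar c_r\}$, and fix an entourage $E'$. We enlarge $C$ several times, keeping $\bar a$ independent. By Lemma~\ref{small}, we may assume there is a $C$-definable basic $E$ with $E\circ E\subseteq E'$. Applying Lemma~\ref{center} to each coordinate of each $\bar c_j$ in turn, we may assume there are tuples $\bar d_j$ from $C$ with $\bar c_j\mathrel{E}\bar d_j$. The condition
\begin{quote}
$f(\bar x)$ can be listed as $\bar y_1,\dots,\bar y_r$ with $\bar y_j\mathrel{E}\bar d_j$ for all $j$
\end{quote}
is $C$-definable and holds at $\bar a$. By Proposition~\ref{open}, it holds near $\bar a$. For such $\bar x$, we have $\bar c_j\mathrel{E'}\bar y_j$ for all $j$.
\end{proof}

\subsection{Cell decomposition}
\begin{proof}[Proof of Theorem~\ref{cells}]
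Functions, including constant ones, are correspondences, so it suffices to treat a correspondence $f$ on $X$. Let $C$ define $f$. We use induction on $k=\dim X$, starting from the empty set.

Every point of $X$ is algebraic over $C$ and some $k$ of its coordinates. By compactness, $X$ splits into finitely many $C$-definable pieces, each with a coordinate projection to $\M^k$ whose fibers have bounded size. Split further according to the size of the fibers, and treat each piece separately. After permuting coordinates, we may assume $X$ is the graph of a $C$-definable correspondence $g:A\rightrightarrows\M^{n-k}$, with $A\subseteq\M^k$. Define another correspondence on $A$ by
\[ h(\bar u)=\{(\bar v,\bar w):\bar v\in g(\bar u),\ \bar w\in f(\bar u,\bar v)\}. \]
Let $U$ be the interior in $\M^k$ of the set of points where $g$ and $h$ are both continuous. By Propositions~\ref{cont} and~\ref{open}, $U$ contains every point of $A$ independent over $C$. So $\dim(A\setminus U)<k$. By Theorem~\ref{main}(8), the part of $X$ above $A\setminus U$ has dimension less than $k$, and induction applies to it.

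The part of $X$ above $U$ is empty or a $k$-cell. We check that $f$ is continuous on it at a given point $(\bar u,\bar v)$. Write $f(\bar u,\bar v)=\{\bar w_1,\dots,\bar w_r\}$ and fix neighborhoods $W_j$ of $\bar w_j$. Choose disjoint neighborhoods of the points of $g(\bar u)$, and let $V$ be the one around $\bar v$. For $\bar u'$ near $\bar u$, continuity of $g$ shows that $g(\bar u')$ has exactly one point $\bar v'$ in $V$. Continuity of $h$ gives $r$ distinct points of $h(\bar u')$, the $j$th lying in $V\times W_j$. They must have the form $(\bar v',\bar w_j')$, and so $\bar w_1',\dots,\bar w_r'$ list $f(\bar u',\bar v')$. Every point of $X$ near $(\bar u,\bar v)$ is such a pair $(\bar u',\bar v')$, so $f$ is continuous at $(\bar u,\bar v)$.
\end{proof}

\section{A counterexample}\label{sec:ex}
The example in \cite[\S5.2]{J} is a real closed valued field with an angular component, and it relies on Pas's quantifier elimination. The following one needs only the o-minimality of divisible ordered abelian groups.

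\begin{proof}[Proof of Theorem~\ref{example}]
Fix $n\ge2$. For a non-trivial divisible ordered abelian group $R$, put
\[ M(R)=R\sqcup V,\qquad V=R^n\times R. \]
Let $R$ act on itself by translation, and on $V$ by translating the last coordinate. Regard $M(R)$ as a one-sorted structure with the ordered group $R$, this action, and the projection $p:V\to R^n$. The last coordinate of $V$ is not part of the structure.

Let $T$ be the theory of $M(\mathbb Q)$. In any model of $T$, the map $p$ is onto, and $R$ acts freely and transitively on each fiber. Choosing a point in each fiber shows that the model is isomorphic to $M(R)$. The relations
\[ E_\epsilon=\{(x,x+t):t\in R,\ |t|<\epsilon\},\qquad 0<\epsilon\in R, \]
form a definable basis for a Hausdorff uniformity. Non-empty open sets are infinite.

Let $D\subseteq M(R)$ be infinite and definable. We claim that $D$ meets some orbit in an infinite set. If not, it meets infinitely many fibers of $p$, and one of these contains none of the parameters defining $D$. Translating that fiber while fixing everything else is an automorphism. So $D$ contains the whole fiber, a contradiction.

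For $x$ in such an orbit, the set $\{t\in R:x+t\in D\}$ is infinite. It is definable in $(R,+,<)$, because $M(R)$ is interpreted there. By o-minimality it contains an interval, so $D$ has non-empty interior. Thus $T$ is visceral.

The structure has a definable linear order: put $R$ first, and order $V$ lexicographically by $p$ and then along each fiber. Taking lexicographically least elements of finite sets gives definable finite choice. Finally, $p$ maps $V\subseteq M(R)^1$ onto the open set $R^n\subseteq M(R)^n$, so it is a space-filling function.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} B. Castle and A. Hasson, with an appendix by W. Johnson. Topologically 1-based t-minimal structures. arXiv:2508.18558, 2025.
\bibitem{DG} A. Dolich and J. Goodrick. Tame topology over definable uniform structures. \emph{Notre Dame J. Formal Logic} 63, 2022.
\bibitem{HHP} Y. Halevi, A. Hasson and Y. Peterzil. Interpretable fields in various valued fields. \emph{Adv. Math.} 404, 2022.
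\bibitem{J} W. Johnson. Visceral theories without assumptions. arXiv:2404.11453, 2024.
\bibitem{J2} W. Johnson. Definable groups and fields in t-minimal theories. arXiv:2605.06986, 2026.
\bibitem{jones} P. R. Jones. Exchange properties and basis properties for closure operators. \emph{Colloq. Math.} 57, 1989.
\bibitem{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov. Additivity of the dp-rank. \emph{Trans. Amer. Math. Soc.} 365, 2013.
\bibitem{mathews} L. Mathews. Cell decomposition and dimension functions in first-order topological structures. \emph{Proc. London Math. Soc.} 70, 1995.
\bibitem{simon} P. Simon. \emph{A Guide to NIP Theories}. Cambridge University Press, 2015.
\bibitem{SW} P. Simon and E. Walsberg. Tame topology over dp-minimal structures. \emph{Notre Dame J. Formal Logic} 60, 2019.
\end{thebibliography}
\end{document}
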